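\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Band Edges of the Random Displacement Model]
{Short Proofs for the Band Edges of the Discrete Random Displacement Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the main results of Nichols and Stolz
on the discrete random displacement model. The extreme points of the almost
sure spectrum are found by duplicating one layer of a Neumann ground state.
This works for every reflection symmetric single-site potential, regardless
of sign. The one-dimensional Bernoulli model is written as a constant plus a
linear combination of two involutions. Its central gap then follows from the
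triangle inequality, and one test function gives the $1/\log^2$ lower bound
on the integrated density of states at all four band edges.
\end{abstract}

\section{Introduction}

In a random displacement model each cell of a lattice contains one copy of a
fixed potential, in a random position. The operator is not monotone in these
positions, so even the bottom of its spectrum is not obvious. For reflection
symmetric potentials in the continuum it was found by Baker, Loss and Stolz
\cite{BLS1}, who showed that the Neumann ground state energy of a cell is
smallest when the potential sits in a corner. In \cite{BLS2} they found a
$1/\log^2$-singularity of the integrated density of states (IDS) in one
dimension. This work led to the localization theorem of \cite{KLNS}; see
\cite{Survey} for a survey.

Nichols and Stolz \cite{NS} treated the model on $\Z^d$ and obtained two main
results. The first identifies both ends of the almost sure spectrum. The
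second is the $1/\log^2$-singularity for a one-dimensional Bernoulli model,
both at the ends of the spectrum and at the edges of a central gap. We know
of no other treatment of these results apart from the thesis \cite{Nichols},
to which \cite{NS} refers for several steps. We prove both here, using only
the variational principle, the Perron--Frobenius and spectral theorems, and
the central limit theorem.

The first result rests on the fact that ``bubbles tend to the corners''. In
\cite{NS}, following \cite{BLS1}, a ground state is reflected to a double
cell, periodized, shifted and split again. This gives an inequality among
three consecutive positions, from which monotonicity follows by induction. We
stay in one cell and compare two positions directly. Among the layers of the
ground state which carry no potential, we repeat the one of least energy, and
we discard equally many layers on the other side of the potential. No
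induction is needed, and the ends of the spectrum are obtained without the
sign and non-degeneracy assumptions of \cite{NS}. Moving parts of a domain in
this way is akin to transplantation on quantum graphs \cite{BKKM}. The passage
from one cell to $\Z^d$, by Neumann bracketing and reflection, is that of
\cite{BLS1,NS}.

For the second result, \cite{NS} squares the Bernoulli operator, decouples the
resulting five-diagonal matrix into two auxiliary Schr\"odinger operators, and
constructs positive solutions for these. The IDS is then estimated at an outer
edge, a modified argument is outlined for an inner edge, and a symmetry
theorem supplies the other two edges. We replace these steps by the identity
\[
h_{\omega,\lambda}=\frac{\lambda}{2}+A_\omega+T,\qquad
A_\omega^2=1+\frac{\lambda^2}{4},\qquad T^2=1 .
\]
The gap is immediate from it, and the four edges correspond to the four joint
formal eigenvectors of $A_\omega$ and $T$. Jacobi matrices of this form are
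known from the theory of orthogonal polynomials \cite{DVZ,CMMV}; what we add
is the observation that the Bernoulli model is one of them. The idea of
truncating a solution whose logarithm is a random walk is due to
\cite{Baker,BLS2} and is also used in \cite{NS}. Singularities of this type go
back to Dyson \cite{Dyson}; see also \cite{KV}.

Section~\ref{sec:results} states the results. Section~\ref{sec:corners}
contains the proofs for arbitrary dimension, and the independent
Section~\ref{sec:Bernoulli} those for the Bernoulli model.
Section~\ref{sec:remarks} closes with an example. Statements of \cite{NS} are
numbered as in its arXiv version.

\section{Model and Results}\label{sec:results}

\subsection{Basics}

Intervals of sites are understood as subsets of $\Z$. Fix integers
$1\le b_i\le M_i$, put $m_i=M_i-b_i$, and let
\[
\Lambda=\prod_{i=1}^d[1,M_i],\qquad B=\prod_{i=1}^d[1,b_i],\qquad
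\Delta=\prod_{i=1}^d[0,m_i].
\]
Let $q:\Z^d\to\R$ be supported in $B$, and write $q_a=q(\cdot-a)$. Throughout
we assume

\begin{quote}
$(\mathbf{H1})$ $q$ is invariant under each reflection
$x_i\mapsto b_i+1-x_i$.
\end{quote}

A \emph{bond} is an unordered pair of nearest neighbors, written $x\sim y$.
For $S\subset\Z^d$, let $D_S(f)$ be the sum of $|f(x)-f(y)|^2$ over the bonds
in $S$. The operator $(h_0f)(x)=-\sum_{y\sim x}f(y)$ on $\ell^2(\Z^d)$ has
quadratic form $D_{\Z^d}(f)-2d\|f\|^2$. The Neumann Laplacian
$h^N_{0,\Lambda}$ is the operator on $\ell^2(\Lambda)$ with quadratic form
$D_\Lambda(f)-2d\|f\|^2$.

\subsection{Bubbles Tend to the Corners}

For $a\in\Delta$ let
\[
E_0(a)=\min\sigma(h^N_{0,\Lambda}+q_a).
\]
By the Perron--Frobenius theorem, $E_0(a)$ has a strictly positive
eigenfunction, the \emph{ground state}, and no other eigenvalue has one. By
$(\mathbf{H1})$, reflecting $\Lambda$ in the $i$th coordinate replaces $a_i$
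by $m_i-a_i$. This replacement therefore leaves $E_0(a)$ unchanged.

\begin{theorem}\label{thm:bubbles}
Suppose that $a,a'\in\Delta$ differ only in the $i$th coordinate and that
$|a_i'-m_i/2|>|a_i-m_i/2|$. Then
\[
E_0(a')\le E_0(a),
\]
with strict inequality if $E_0(a)\ne-2d$. In particular, $E_0$ is strictly
decreasing in each $a_i$ for $m_i/2\le a_i\le m_i$ if
\begin{enumerate}
\item[(i)] $q\ne0$ is sign-definite, or
\item[(ii)] $d=1$ and $E_0$ is not identically $-2$.
\end{enumerate}
\end{theorem}

The last assertion is \cite[Theorem 2.1]{NS}.

\subsection{The Displacement Model}

For $k\in\Z^d$ write $kM=(k_iM_i)_{i=1}^d$ and call $\Lambda+kM$ the $k$th
\emph{cell}. A configuration $\omega\in\Delta^{\Z^d}$ defines
\[
h_\omega=h_0+V_\omega,\qquad V_\omega=\sum_{k\in\Z^d}q_{kM+\omega_k}.
\]
Let $\omega^*$ be the configuration with $(\omega^*_k)_i=0$ for even $k_i$ and
$(\omega^*_k)_i=m_i$ for odd $k_i$. In the random model we assume

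\begin{quote}
$(\mathbf{H2})$ The $\omega_k$ are i.i.d., and each point of
$\prod_{i=1}^d\{0,m_i\}$ has positive probability.
\end{quote}

\begin{theorem}\label{thm:edges}
For every configuration $\omega$,
\[
\min\sigma(h_\omega)\ge\min\sigma(h_{\omega^*})=E_0(0),\qquad
\max\sigma(h_\omega)\le\max\sigma(h_{\omega^*}).
\]
Under $(\mathbf{H2})$ both inequalities are almost surely equalities.
\end{theorem}

Thus the almost sure spectrum has the same minimum and maximum as
$\sigma(h_{\omega^*})$. This contains Theorem 2.2 and Corollary 2.4 of
\cite{NS}, which require $q$ to be sign-definite if $d\ge2$ and
non-degenerate, as in (ii), if $d=1$.

\subsection{The Bernoulli Displacement Model}

Let $d=1$, $M_1=2$, $b_1=1$ and $q=\lambda\delta_1$ with
$\lambda\in\R\setminus\{0\}$, and write $h_{\omega,\lambda}$ for $h_\omega$.
The $k$th cell is $\{2k+1,2k+2\}$. The potential equals $\lambda$ at
$2k+1+\omega_k$, where $\omega_k\in\{0,1\}$, and vanishes at the other site.
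Set
\[
\rho=\sqrt{1+\lambda^2/4}>1,\qquad
E_\pm=\frac\lambda2\pm(\rho+1),\qquad G_\pm=\frac\lambda2\pm(\rho-1).
\]
Since $(\rho\pm1)^2=2+\lambda^2/4\pm\sqrt{4+\lambda^2}$, these are the band
edges $E_\pm(\lambda)$ and $G_\pm(\lambda)$ of \cite{NS}.

\begin{theorem}\label{thm:gap}
For every $\omega$,
$\ \sigma(h_{\omega,\lambda})\subset[E_-,G_-]\cup[G_+,E_+]$.
\end{theorem}

Now let the $\omega_k$ be independent, with
$\PP(\omega_k=0)=\PP(\omega_k=1)=1/2$. Let $h^L$ be the truncation of
$h_{\omega,\lambda}$ to $[1,2L]$. The IDS is
\[
N_\lambda(E)=\lim_{L\to\infty}\frac1{2L}\,
\E\,\#\{\text{eigenvalues of $h^L$ in }(-\infty,E]\}.
\]
A change of boundary conditions has rank at most two and does not affect the
limit.

\begin{theorem}\label{thm:IDS}
There is $C=C(\lambda)>0$ such that, for all sufficiently small $\delta>0$,
\begin{align*}
N_\lambda(E_*+\delta)-N_\lambda(E_*)&\ge\frac{C}{\log^2\delta}
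\qquad\text{for }E_*\in\{E_-,G_+\},\\
N_\lambda(E_*)-N_\lambda(E_*-\delta)&\ge\frac{C}{\log^2\delta}
\qquad\text{for }E_*\in\{G_-,E_+\}.
\end{align*}
\end{theorem}

Theorems~\ref{thm:gap} and \ref{thm:IDS} contain Theorems 2.6 and 2.9 of
\cite{NS}.

\section{Repeating a Layer and Consequences}\label{sec:corners}

\subsection{Proof of Theorem~\ref{thm:bubbles}}

We may take $i=1$. Write $\Lambda=[1,M_1]\times\Lambda'$, where $\Lambda'$ is
a point if $d=1$, and regard a function $f$ on $\Lambda$ as the list of its
\emph{layers} $f_j=f(j,\cdot)$. Let $u$ be the ground state for $a$ and put
$\varepsilon=E_0(a)+2d$. For $c\in\Delta$, the quadratic form of
$h^N_{0,\Lambda}+q_c-E_0(a)$ is
\[
F_c(f)=\sum_{j=2}^{M_1}\|f_j-f_{j-1}\|^2+\sum_{j=1}^{M_1}w(f_j)
+\langle f,q_cf\rangle,\qquad
w(g):=D_{\Lambda'}(g)-\varepsilon\|g\|^2 .
\]

Call a layer \emph{free} if it does not meet $B+a$. The first $a_1$ and the
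last $m_1-a_1$ layers are free. Choose a free layer $u_\ell$ for which
$w(u_\ell)$ is smallest. Reflecting $u$ and $a$ if necessary, we may assume
$\ell\le a_1$. Reflecting $a'$ if necessary, we may assume $a_1'>m_1/2$. Then
$k=a_1'-a_1$ satisfies $1\le k\le m_1-a_1$, so the last $k$ layers are free.
Discard them and insert $k$ more copies of $u_\ell$:
\[
v=(u_1,\dots,u_\ell,\underbrace{u_\ell,\dots,u_\ell}_{k},
u_{\ell+1},\dots,u_{M_1-k}).
\]
The layers meeting $B+a$ have moved $k$ steps to the right, so
$\langle v,q_{a'}v\rangle=\langle u,q_au\rangle$. Equal adjacent layers add
nothing to the first sum in $F_{a'}$. Since $F_a(u)=0$, the choice of $\ell$
gives
\begin{equation}\label{eq:key}
F_{a'}(v)=\sum_{j=M_1-k+1}^{M_1}
\Big(w(u_\ell)-w(u_j)-\|u_j-u_{j-1}\|^2\Big)
\le-\|u_{M_1}-u_{M_1-1}\|^2 .
\end{equation}
As $v\ne0$, this proves $E_0(a')\le E_0(a)$.

For strictness, write the eigenvalue equation as
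\begin{equation}\label{eq:eigen}
\sum_{y\in\Lambda,\ y\sim x}\big(u(x)-u(y)\big)+q_a(x)u(x)=\varepsilon u(x),
\qquad x\in\Lambda .
\end{equation}
Sum it over the last layer, which is free. The bonds within that layer cancel,
leaving
$\sum_{\Lambda'}(u_{M_1}-u_{M_1-1})=\varepsilon\sum_{\Lambda'}u_{M_1}$.
Hence the right side of \eqref{eq:key} is negative if $\varepsilon\ne0$.

Finally, (i) and (ii) each exclude $\varepsilon=0$. For (i), summing
\eqref{eq:eigen} over $\Lambda$ gives
$\varepsilon\sum u=\sum q_au\ne0$. For (ii) we argue as in \cite{NS}. If
$\varepsilon=0$, then \eqref{eq:eigen} makes $u$ constant on $[1,a+1]$ and on
$[a+b_1,M_1]$. Extend $u$ by these constants and translate it together with
the potential. This gives a positive Neumann eigenfunction with eigenvalue
$-2$ for every position in $\Delta$, so $E_0\equiv-2$. \qed

\subsection{Proof of Theorem~\ref{thm:edges}}

Moving one coordinate at a time, Theorem~\ref{thm:bubbles} and the symmetry of
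$E_0$ give $E_0(a)\ge E_0(0)$ for all $a\in\Delta$. For $f\in\ell^2(\Z^d)$ put
$f^{(k)}=f(\cdot+kM)|_\Lambda$. Then
\begin{equation}\label{eq:cells}
\begin{split}
\langle f,(h_\omega-E_0(0))f\rangle
={}&\sum_k\big\langle f^{(k)},
(h^N_{0,\Lambda}+q_{\omega_k}-E_0(0))f^{(k)}\big\rangle\\
&+\sideset{}{'}\sum|f(x)-f(y)|^2,
\end{split}
\end{equation}
where the last sum runs over the bonds joining different cells. Every term is
non-negative, so $h_\omega\ge E_0(0)$.

Now take $\omega=\omega^*$, and let $u$ be the normalized ground state for
$a=0$. For $k\in[1,n]^d$ let $f^{(k)}$ be $u$ reflected in those coordinates
$i$ for which $k_i$ is odd. This is the ground state for $\omega^*_k$. Put
$f=0$ in all other cells. The first sum in \eqref{eq:cells} vanishes. In the
second, only the $O(n^{d-1})$ bonds leaving the block of $n^d$ cells
contribute, since $f$ takes mirror values in adjacent cells of the block. As
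$\|f\|^2=n^d$, we get $\min\sigma(h_{\omega^*})\le E_0(0)+O(1/n)$, and so
$\min\sigma(h_{\omega^*})=E_0(0)$.

This estimate uses $\omega^*$ only on the block. Under $(\mathbf{H2})$,
disjoint translates of the block show the same pattern independently, with a
fixed positive probability. So almost surely, for every $n$, the pattern
occurs somewhere. Translating $f$ to that place gives
$\min\sigma(h_\omega)=E_0(0)$ almost surely.

Multiplication by $(-1)^{x_1+\dots+x_d}$ conjugates $h_0+V_\omega$ to
$-(h_0-V_\omega)$. The claims about maxima therefore follow from those about
minima, applied to $-q$. \qed

\section{The Bernoulli Displacement Model}\label{sec:Bernoulli}

\subsection{The Spectral Gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $s_k=(1-2\omega_k)\lambda/2$. Separating the bonds inside cells from those
between cells, we have $h_{\omega,\lambda}=\lambda/2+A_\omega+T$ with
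\[
A_\omega=\bigoplus_k\begin{pmatrix}s_k&-1\\-1&-s_k\end{pmatrix},\qquad
T=\bigoplus_k\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
\]
Here the $k$th block of $A_\omega$ acts on $\{2k+1,2k+2\}$ and the $k$th block
of $T$ on $\{2k,2k+1\}$. Both operators are self-adjoint, $A_\omega^2=\rho^2$
and $T^2=1$. By the triangle inequality,
\[
(\rho-1)\|f\|\le\|(h_{\omega,\lambda}-\lambda/2)f\|\le(\rho+1)\|f\|
\]
for all $f\in\ell^2(\Z)$, which proves the claim.
\end{proof}

\subsection{Density of States}

We first recall the standard description of the IDS by spectral projections
(cf.\ \cite{Kirsch}), with its proof. Let $P_I$ be the spectral projection of
$h_{\omega,\lambda}$ onto a Borel set $I$. By stationarity, the measure
\begin{equation}\label{eq:nu}
\nu(I)=\frac1{|W|}\,\E\sum_{x\in W}\langle\delta_x,P_I\delta_x\rangle
\end{equation}
is the same for every finite non-empty union of cells $W$. Eigenspaces of a
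second order difference operator have dimension at most two. Thus
$\nu(\{E\})\le2/|W|$ for all $W$, and $\nu$ has no atoms. The $r$th powers of
$h^L$ and $h_{\omega,\lambda}$ have the same diagonal entries at distance more
than $r$ from the ends of $[1,2L]$. So the normalized expected eigenvalue
distributions of $h^L$, which have uniformly bounded supports, converge to
$\nu$ in moments and hence weakly. It follows that
$N_\lambda(E)=\nu((-\infty,E])$ for all $E$.

\begin{proof}[Proof of Theorem~\ref{thm:IDS}]
Each of the four edges has the form $E_*=\lambda/2+\alpha+\beta$ with
$\alpha=\pm\rho$ and $\beta=\pm1$. Define a sequence $\psi$ on $\Z$ by
$\psi(1)=1$ and
\[
\psi(2k+2)=(s_k-\alpha)\,\psi(2k+1),\qquad \psi(2k+1)=-\beta\,\psi(2k).
\]
Since $(s_k-\alpha)(-s_k-\alpha)=1$, this determines $\psi$ in both
directions, and $A_\omega\psi=\alpha\psi$ and $T\psi=\beta\psi$ hold block by
block. The factors $|s_k-\alpha|$ are independent and take the values
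$\rho\pm|\lambda|/2=e^{\pm\gamma}$ with probability $1/2$ each, where
$\gamma=\log(\rho+|\lambda|/2)>0$. Hence
\[
|\psi(2n)|=e^{\gamma X},\qquad|\psi(1-2n)|=e^{\gamma Y},
\]
where $X$ and $Y$ are independent and each is a sum of $n$ independent fair
signs.

Let $W=[1-2n,2n]$, and let $v$ equal $\psi$ on $W$ and zero elsewhere. The set
$W$ cuts no block of $A_\omega$ and exactly two blocks of $T$. Therefore
\[
\|(h_{\omega,\lambda}-E_*)v\|^2=\|(T-\beta)v\|^2
=2e^{2\gamma X}+2e^{2\gamma Y},
\]
while $\|v\|^2\ge\psi(0)^2+\psi(1)^2=2$.

Given $0<\delta<1$, choose $n=\lceil\gamma^{-2}\log^2(\delta/2)\rceil$ and
$I=(E_*-\delta,E_*+\delta)$. On the event $\{X\le-\sqrt n,\ Y\le-\sqrt n\}$,
the spectral theorem gives
\[
\|(1-P_I)v\|^2\le\delta^{-2}\|(h_{\omega,\lambda}-E_*)v\|^2
\le4\delta^{-2}e^{-2\gamma\sqrt n}\le1\le\tfrac12\|v\|^2 .
\]
Thus $\langle v,P_Iv\rangle\ge\frac12\|v\|^2$. So the compression of $P_I$ to
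$\ell^2(W)$, a positive semidefinite matrix, has trace at least $1/2$ on this
event. As $|W|=4n$, formula \eqref{eq:nu} yields
\[
\nu(I)\ge\frac{\PP(X\le-\sqrt n)^2}{8n}.
\]
By the central limit theorem, $\PP(X\le-\sqrt n)$ has a positive limit. Since
$n\sim\gamma^{-2}\log^2\delta$, we obtain $\nu(I)\ge C/\log^2\delta$ for small
$\delta$.

Finally, $\nu$ has no atoms and, by Theorem~\ref{thm:gap}, is supported in
$[E_-,G_-]\cup[G_+,E_+]$. For $\delta<G_+-G_-$, all of the mass $\nu(I)$
therefore lies to the right of $E_*$ if $E_*\in\{E_-,G_+\}$, and to the left
if $E_*\in\{G_-,E_+\}$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

(i) In the continuum, strict monotonicity holds in every dimension unless the
ground state energy is identically equal to that of the free Neumann Laplacian
\cite{BLS1}. Section 6 of \cite{NS} points out that the lattice result falls
short of this for $d\ge2$. In fact the lattice analogue is false. Take $d=2$,
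$M=(7,3)$, $b=(5,1)$, and
\[
q=\Big(-\frac12,\,7,\,-\frac{12}5,\,7,\,-\frac12\Big),\qquad
u=\begin{pmatrix}2&2&2&3&2&2&2\\2&2&1&5&1&2&2\\2&2&2&3&2&2&2\end{pmatrix},
\]
with $x_1$ running horizontally. Then $u$ solves \eqref{eq:eigen} with
$a=(1,1)$ and $\varepsilon=0$. Moving its last column to the front gives a
solution for $a=(2,1)$. Hence $E_0(1,1)=E_0(2,1)=-4$, and strict monotonicity
fails. Yet $E_0$ is not identically $-4$: the outer rows of $u$ differ from
the middle one, so \eqref{eq:key}, applied in the second coordinate, gives
$E_0(1,2)<-4$.

(ii) The further results of \cite{NS} are the classification of periodic
minimizers for $d=1$, the full spectrum of the Bernoulli model for
$|\lambda|\le2$, and the symmetry of its IDS. They are neither used nor
reproved here.

\end{document}
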